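\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\MDM}{\mathbf{MDM}}
\newcommand{\uMDM}{\mathbf{\underline{M}DM}}
\newcommand{\MCor}{\mathbf{MCor}}
\newcommand{\uMCor}{\mathbf{\underline{M}Cor}}
\newcommand{\Cor}{\mathbf{Cor}}
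\newcommand{\uM}{\underline{M}}
\newcommand{\uomega}{\underline{\omega}}
\newcommand{\Ztr}{\Z_{\mathrm{tr}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cbar}{\overline{\square}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dv}{div}

\title[Motives with modulus over an arbitrary field]
{Voevodsky motives and motives with modulus\\
over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every field $k$ and every commutative coefficient ring $R$, we
decide whether forgetting the modulus is an equivalence from effective
motives with modulus to effective Voevodsky motives. For the category
built from proper modulus pairs, it is an equivalence if and only if
$k\otimes_\Z R=0$. For the category built from all modulus pairs, it is
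an equivalence if and only if $R$ is killed by an integer invertible in
$k$. Neither resolution of singularities nor perfectness of $k$ is
assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $k$ be a field and let $R$ be a commutative ring. The theory of
Kahn--Miyazaki--Saito--Yamazaki \cite{KMSY21a,KMSY21b,KMSY22} provides
two categories of effective motives with modulus. The larger one,
$\uMDM^\eff(k,R)$, is built from all modulus pairs $(X,D)$. The smaller
one, $\MDM^\eff(k,R)$, is built from those with $X$ proper. The
assignment $(X,D)\mapsto X^\circ=X\setminus|D|$ gives symmetric monoidal
functors
\[
 \omega_\eff\colon\MDM^\eff(k,R)\longrightarrow\DM^\eff(k,R),
 \qquad
 \uomega_\eff\colon\uMDM^\eff(k,R)\longrightarrow\DM^\eff(k,R)
\]
to Voevodsky's category \cite{V00}. We find all $k$ and $R$ for which
either functor is an equivalence.

\begin{theorem}\label{main}
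Let $k$ be any field and let $R$ be any commutative ring.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The functor $\omega_\eff$ is an equivalence if and only if
$k\otimes_\Z R=0$.
\item The functor $\uomega_\eff$ is an equivalence if and only if $nR=0$
for some integer $n$ invertible in $k$.
\end{enumerate}
In particular, for every integer $n$ invertible in $k$,
\[
 \MDM^\eff(k,\Z/n\Z)\simeq\uMDM^\eff(k,\Z/n\Z)\simeq\DM^\eff(k,\Z/n\Z),
\]
and for every field $k$ of characteristic $p>0$,
\[
 \MDM^\eff(k,\Z[1/p])\simeq\DM^\eff(k,\Z[1/p]).
\]
\end{theorem}

Two cases of the sufficiency in (1) are due to Matsumoto. He treats
$R=\Z/n\Z$ in characteristic zero in \cite[Theorem~1.1]{M26}. In
\cite[Theorem~8.9]{M23} he treats $\Z[1/p]$-algebras over a perfect
field of characteristic $p$ that admits log resolution of singularities.
Theorem~\ref{main} removes both hypotheses from the second result. It
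extends the first to every characteristic and to non-proper pairs, and
it shows that no further coefficient rings are possible.

There are related results for other invariants. For higher Chow groups
with modulus see Miyazaki \cite{Mi19}, and for reciprocity sheaves see
\cite{BCKS17}. Chen \cite[Theorem~2.2]{C26} has recently proved a
logarithmic and \'etale counterpart of the sufficiency in (2): with such
coefficients, effective logarithmic motives for the dividing \'etale or
log \'etale topology agree with effective \'etale motives. Our
categories use the Nisnevich topology, and their generators may have
arbitrary singularities along the modulus.

Theorem~\ref{main} comes from a statement with integral coefficients.
For a modulus pair $\cX=(X,D)$ and $1\leq m\leq\infty$, put
\begin{equation}\label{defcone}
 C_m(\cX)=\Cone\bigl(\uM(X,mD)\longrightarrow\uM(X,D)\bigr)
 \in\uMDM^\eff(k,\Z),
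\end{equation}
where $(X,\infty D)$ stands for $(X^\circ,\emptyset)$.

\begin{theorem}\label{integral}
Let $\cX$ be a modulus pair over any field $k$, and let
$1\leq m\leq\infty$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every integer invertible in $k$ is invertible in $\End C_m(\cX)$.
\item If $k$ has characteristic $p>0$ and $m<\infty$, then $p$ is
nilpotent in $\End C_m(\cX)$.
\item If $\cX=(\PP^1,\{\infty\})$, the additive order of the identity of
$C_m(\cX)$ equals the multiplicative order of $1-T$ in $k[[T]]/(T^m)$,
where $T^\infty=0$.
\end{enumerate}
\end{theorem}

The proof has three ingredients. The first takes the place of
resolution of singularities.

\begin{theorem}\label{generation}
For every field $k$ of exponential characteristic $p$, the motives of
strict normal crossings pairs generate $\uMDM^\eff(k,\Z[1/p])$.
\end{theorem}

For Voevodsky motives, alterations and transfers are a known substitute
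for resolution once $p$ is inverted \cite{Ke17}. An alteration of $X$,
however, changes the interior. We work instead at a point of the
relative Riemann--Zariski space of $(X,D)$, as in \cite{T11,KeM21}. Such
a point consists of a point $x\in X^\circ$ and a valuation of its
residue field. We alter only the closure of $x$, by Temkin's theorem
\cite{T17}. The normal directions are already regular at $x$, and one
dilatation takes care of them.

The second ingredient is a calculation on $(\Aff^1,\emptyset)$. Write
$\Aff^1=\PP^1\setminus\{1\}$. For $n$ invertible in $k$, the transpose
of $z\mapsto z^n$ multiplies the cycle $[\infty]-[0]$ by $n$. On the
other hand, Nisnevich excision at $z=1$ shows that it is an automorphism
of the reduced motive. This forces $n$ to be invertible on that motive,
and it replaces the explicit homotopy of \cite[Section~3]{M26}. A cyclic
action on $\PP^1$ is used in \cite{C26} to contract the affine line in
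the \'etale setting. The action of primes on the reduced affine line in
motivic spectra is considered in \cite{B26}.

The third ingredient is the lower bound in Theorem~\ref{integral}(3).
The Hodge and Witt realizations of \cite{KeM23,Ko23,S24} detect wild
moduli, but they are constructed under resolution of singularities. We
reduce the question to the cubes $(\PP^1,\{\infty\})^{\otimes d}$, where
it can be settled with a vanishing theorem of van der Put \cite{vdP82}.

\subsection*{Notation}
Throughout, $k$ is an arbitrary field and $p$ is its exponential
characteristic, so that $p=1$ in characteristic zero. The schemes
underlying modulus pairs are separated and of finite type over $k$.
Presheaves on additive categories are additive. A motive written without
a subscript has integral coefficients.

A \emph{chart} of a pair $(X,D)$ is an \'etale morphism $X\to\Aff^r$
such that $D$ is the pullback of the divisor of a monomial. We call
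$(X,D)$ a \emph{strict normal crossings pair} if it has charts Zariski
locally. The divisor may be empty or non-reduced.

\section{Preliminaries}\label{prelim}

\subsection{Modulus pairs, spans and modifications}

We follow \cite[Section~1]{KMSY21a}. An object of $\uMCor$ is a scheme
$X$ with an effective Cartier divisor $D$ whose complement $X^\circ$ is
smooth. A morphism $(X,D)\to(Y,E)$ is a finite correspondence
$X^\circ\to Y^\circ$ subject to two conditions on the closure in
$X\times Y$ of each of its components. This closure must be proper over
$X$, and on its normalization the pullback of $D$ must dominate that of
$E$. Proper pairs form the full subcategory $\MCor$. The tensor product
is $(X\times Y,D\times Y+X\times E)$.

Consider a span $X\xleftarrow{a}\Gamma\xrightarrow{b}Y$. Suppose that
$a$ is finite, that $a$ is flat over $X^\circ$, and that
$b^{-1}E\subset a^{-1}D$ as closed subschemes. Then the pushforward of
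the fundamental cycle of $a^{-1}X^\circ$ is a morphism $(X,D)\to(Y,E)$.
The composite of two such morphisms is given by the fiber product of the
spans.

A \emph{modification} of $(X,D)$ is a proper morphism $Y\to X$ which is
an isomorphism over $X^\circ$, with $X^\circ$ schematically dense in
$Y$. Modifications form a cofiltered system, in which the blow-ups with
center supported in $|D|$ are cofinal \cite[5.7.12]{RG71}. We keep the
letter $D$ for the pullback of $D$ to a modification, or to a scheme
\'etale over one. For a modification $Y$, the morphism $(Y,D)\to(X,D)$
is invertible in $\uMCor$ \cite[Proposition~1.9.2]{KMSY21a}.

\subsection{The categories of motives}

The category $\uMDM^\eff(k,R)$ is a Verdier quotient of the derived
category of presheaves of $R$-modules on $\uMCor$
\cite[Definition~3.2.4]{KMSY22}. One divides by the localizing
subcategory generated by two families of complexes of representables.
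The first consists of the projections $\cX\otimes\cbar\to\cX$, where
$\cbar=(\PP^1,\{\infty\})$. The second consists of the Mayer--Vietoris
complexes of the elementary Nisnevich squares over $X$, with the moduli
pulled back from $D$. The category $\MDM^\eff(k,R)$ is defined in the
same way on $\MCor$, using the MV-squares of
\cite[Section~1.3]{KMSY22}. The category $\DM^\eff(k,R)$ is defined on
$\Cor$, using $\Aff^1$ and elementary Nisnevich squares.

We say that a complex of presheaves \emph{satisfies Mayer--Vietoris} if
it takes the complexes of the second family to acyclic complexes. We
call it \emph{local} if it does so for both families. Neither condition
involves the $R$-module structure. Each quotient is equivalent to the
full subcategory of local complexes, and
$\Hom(\uM(\cX)_R,F[i])=H^iF(\cX)$ for local $F$.

For a presheaf $H$ on $\uMCor$ and a pair $(Y,D)$, let $H_Y$ be the
Nisnevich sheaf on $Y$ associated with $U\mapsto H(U,D)$. We use the
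following facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{Fff} The category $\uMDM^\eff(k,\Z)$ is tensor triangulated,
$\uM$ is monoidal, and $\MDM^\eff(k,\Z)\to\uMDM^\eff(k,\Z)$ is fully
faithful \cite[Theorems~3.3.1 and 5.2.2]{KMSY22}.
\item\label{Fomega} Let $\omega^*$ be composition with the interior
functor $\MCor\to\Cor$. Its left adjoint is given by
$\omega_!F(X^\circ)=\varinjlim_mF(X,mD)$ for any proper pair $(X,D)$
\cite[Theorem~1.1.4]{KMSY22}, \cite[Lemma~1.7.4]{KMSY21a}.
\item\label{Fsquares} The interior of an MV-square in $\MCor$ is an
elementary Nisnevich square, and every elementary Nisnevich square of
smooth schemes arises in this way \cite[Theorem~1.5.6]{KaM21}.
\item\label{Fsheaf} Sheafification on $\uMCor$ is exact and takes $H$ to
$\cX\mapsto\varinjlim_YH_Y(Y)$, where $Y$ runs over the modifications of
$\cX$. It makes the Mayer--Vietoris complexes exact
\cite[Theorems~4.5.5 and 4.5.7]{KMSY21a}.
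\end{enumerate}

We call $H$ \emph{negligible} if its sheafification is zero. The next
lemma is implicit in \cite{KMSY21a}.

\begin{lemma}\label{limit}
If $H$ is negligible, then $\varinjlim_YH^i_\Nis(Y,H_Y)=0$ for every $i$
and every pair $\cX$, where $Y$ runs over the modifications of $\cX$.
\end{lemma}

\begin{proof}
By Verdier's hypercovering theorem, a class in $H^i_\Nis(Y,H_Y)$ is
represented by a cocycle $s\in H(U_i,D)$ on a Nisnevich hypercover
$U_\bullet\to Y$. The section $s$ vanishes locally on some modification
$U'$ of $(U_i,D)$. By \cite[5.2.2]{RG71}, there is a modification
$Y'\to Y$ over which the strict transform $U''$ of $U'$ is flat. Then
$U''\to U_i\times_YY'$ is flat, proper and birational, hence an
isomorphism. So $U_i\times_YY'\to U_i$ factors through $U'$, and the
pullback of $s$ is zero in $H_{Y'}(U_i\times_YY')$.
\end{proof}

\subsection{A criterion for equivalence}

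\begin{proposition}\label{criterion}
With coefficients in $R$, the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\omega_\eff$ is an equivalence if and only if
$\End C_m(\cX)\otimes_\Z R=0$ for all proper $\cX$ and all $m<\infty$.
\item $\uomega_\eff$ is an equivalence if and only if
$\End C_m(\cX)\otimes_\Z R=0$ for all $\cX$ and all $m\leq\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C$ be a bounded complex of integral representables on $\MCor$ or on
$\uMCor$, viewed as a motive. We claim that $\End C\otimes R=0$ if and
only if $\Hom(C,F)=0$ for every local complex $F$ of $R$-modules. The
group $\Hom(C,F)$ is a right module over $\End C\otimes R$, which gives
one implication. For the other, choose a local complex $F_0$ with
torsion-free terms which is isomorphic to $C$ as a motive. Then
$F_0\otimes R$ is local, and the universal coefficient theorem embeds
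$\End C\otimes R$ in $\Hom(C,F_0\otimes R)$.

By the claim and \ref{Fff}, the condition in (1) says that
$F(X,D)\to F(X,mD)$ is a quasi-isomorphism for every local complex $F$
of $R$-modules on $\MCor$, every proper pair, and every finite $m$. By
\ref{Fomega}, the functor $\omega_!$ is exact and
$\omega_!\omega^*=\id$. So $\omega^*$ is fully faithful on derived
categories, and the condition says that every local $F$ lies in its
essential image. By \ref{Fsquares}, a complex $G$ on $\Cor$ is local if
and only if $\omega^*G$ is local. Hence the condition holds exactly when
$\omega^*$ is an equivalence between the categories of local complexes.
On these categories $\omega^*$ is right adjoint to $\omega_\eff$, and
(1) follows.

The proof of (2) is the same. The left adjoint of $\uomega^*$ is now
$\uomega_!F(U)=F(U,\emptyset)$, and pairs with empty modulus give the
analogue of \ref{Fsquares}.
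\end{proof}

\section{The thickened intervals and the affine line}\label{interval}

Put $B_m=(\PP^1,m\{\infty\})$ for $1\leq m\leq\infty$, so that
$B_1=\cbar$ and $B_\infty=(\Aff^1,\emptyset)$. Let
$i_0,i_1\colon\one\to\Ztr(B_m)$ be the points $0$ and $1$, and let $e$
be the constant endomorphism of $B_m$ with value $0$. The projector
$\id-e$ cuts out the subpresheaf $I_m\subset\Ztr(B_m)$ of
correspondences of degree zero. Put
\[
 u_m=i_1-i_0\colon\one\longrightarrow I_m.
\]
In $\uMDM^\eff(k,\Z)$ we have $I_1=0$, and hence
$C_m(\cbar)\simeq I_m[1]$.

\begin{lemma}\label{unit}
The morphism $I_m\otimes u_m\colon I_m\to I_m\otimes I_m$ is a split
monomorphism of presheaves. In $\uMDM^\eff(k,\Z)$, the elements $u_m$
and $\id_{I_m}$ have the same additive order. If $u_m$ is divisible by
$n$, then $n$ is invertible in $\End I_m$.
\end{lemma}

\begin{proof}
Multiplication on $\Aff^1$ defines $\mu\colon B_m\otimes B_m\to B_m$.
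For $m=\infty$ this is clear. For $m<\infty$ it holds because the pole
order of a product is at most the sum of the pole orders of the factors.
Since $\mu(\id\otimes u_m)=\id-e$, the morphism $\pi=(\id-e)\mu$ is a
retraction of $I_m\otimes u_m$. The homomorphism
\[
 \Hom(\one,I_m)\longrightarrow\End I_m,
 \qquad v\longmapsto\pi(I_m\otimes v),
\]
sends $u_m$ to the identity. Composition with $u_m$ is a homomorphism in
the other direction which sends the identity to $u_m$. The remaining
assertions follow.
\end{proof}

\begin{proposition}\label{divisible}
Let $n\geq1$ be invertible in $k$. Then $n$ is invertible in $\End I_m$
for every $1\leq m\leq\infty$.
\end{proposition}

\begin{proof}
As $u_m$ is the image of $u_\infty$, it is enough to show that
$u_\infty$ is divisible by $n$. In the coordinate $z=x/(x-1)$ we have
\[
 B_1=(\PP^1,\{1\}),\qquad
 B_\infty=(\PP^1\setminus\{1\},\emptyset),\qquad
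 u_\infty=[\infty]-[0].
\]
Let $\varphi(z)=z^n$. The span
$\PP^1\xleftarrow{\varphi}\PP^1\xrightarrow{\id}\PP^1$ defines
compatible endomorphisms $\psi$ of $B_1$ and of $B_\infty$. They
preserve $I_1$ and $I_\infty$, and
\begin{equation}\label{eigen}
 \psi u_\infty=nu_\infty.
\end{equation}

Let $V\subset\Aff^1\setminus\{0\}$ be the open set on which
$1+z+\dots+z^{n-1}$ is invertible. It contains $1$. The inclusion
$j\colon V\to\PP^1$ and the map $\varphi\colon V\to\PP^1$ are both
\'etale, and both are isomorphisms over the point $1$. For $U=V$ or
$U=\PP^1$, put
\[
 Q(U)=\Ztr(U,\{1\})/\Ztr(U\setminus\{1\},\emptyset).
\]
By Mayer--Vietoris, $j$ and $\varphi$ induce isomorphisms of motives
$Q(V)\to Q(\PP^1)$.

The correspondence $\psi\varphi\colon(V,\{1\})\to B_1$ has equation
$w^n=z^n$, where $w$ is the coordinate on the target. Thus
$\psi\varphi=j+\gamma$, where $\gamma$ has equation
\[
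 w^{n-1}+w^{n-2}z+\dots+z^{n-1}=0.
\]
This equation defines a scheme finite and flat over all of $V$. It does
not meet $w=1$, by the definition of $V$. So $\gamma$ factors through
$B_\infty$, and $\psi\varphi=j$ as maps of presheaves
$Q(V)\to Q(\PP^1)$.

It follows that $\psi$ is an automorphism of the motive
$Q(\PP^1)=I_1/I_\infty\simeq I_\infty[1]$, and hence of $I_\infty$. Now
\eqref{eigen} gives $u_\infty=n\psi^{-1}u_\infty$.
\end{proof}

That $I_m$ vanishes with $\Z[1/p]$-coefficients for finite $m$ and $p>1$
goes back to \cite[Section~8]{M23}. We need the following form of this
fact.

\begin{proposition}\label{frobenius}
Suppose that $p>1$, and let $q\geq m$ be a power of $p$. Then $q=0$ in
$\End I_m$.
\end{proposition}

\begin{proof}
The transpose of $x\mapsto x^q$ is a morphism $B_1\to B_m$, since
$q\geq m$. It sends $[0]$ to $q[0]$ and $[1]$ to $q[1]$. Hence $qu_m$
factors through $u_1=0$, and Lemma~\ref{unit} applies.
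\end{proof}

\section{Reduction to strict normal crossings pairs}\label{reduction}

We use Temkin's theorem \cite[Theorem~1.2.5]{T17} in the following form.
Let $Z$ be an integral scheme of finite type over a field of exponential
characteristic $p$, and let $Z_0\subsetneq Z$ be closed. Then there is a
projective alteration $Z'\to Z$, of degree a power of $p$, such that
$Z'$ is regular and the preimage of $Z_0$ is a strict normal crossings
divisor.

\begin{proposition}\label{uniformization}
Let $H$ be a presheaf of $\Z[1/p]$-modules on $\uMCor$ which vanishes on
strict normal crossings pairs. Then $H$ is negligible.
\end{proposition}

The description of $A^+$ in Step~1 below is Temkin's
\cite[Proposition~2.2.1]{T11}. Step~3 is in the spirit of the reduction
of local uniformization to rank one \cite{NS14}.

\begin{proof}
Let $s\in H(X,D)$, and suppose that $s$ is nonzero in $H_Y(Y)$ for every
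modification $Y$. After normalizing and passing to a component, we may
assume that $X$ is integral.

\medskip
\noindent\textit{Step 1: Passage to a semi-valuation ring.}
Let $\Sigma_Y\subset Y$ be the set of points having no Nisnevich
neighborhood on which $s$ vanishes. By assumption it is not empty. A
Nisnevich neighborhood of a point $y$ has a section over a dense open
subset of $\overline{\{y\}}$. Hence $\Sigma_Y$ is closed in the
constructible topology. The $\Sigma_Y$ thus form a cofiltered system of
nonempty compact Hausdorff spaces, and we can choose compatible points
$y_Y\in\Sigma_Y$.

Let $U=\Spec A$ be a neighborhood of $y_X$ on which $D=\dv(f)$, and put
\[
 A^+=\varinjlim_Y\cO_{Y,y_Y}.
\]
By a \emph{model} we mean an affine open neighborhood $U_1$ of some
$y_Y$ which lies over $U$. The local domain $A^+$ is the filtered union
of the rings $\cO(U_1)$. Since $H(X^\circ,\emptyset)=0$, the point $y_X$
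lies on $D$, and $f$ is not a unit of $A^+$.

Every finitely generated ideal of $A^+$ containing a power of $f$ is
principal. Indeed, it comes from a closed subscheme of some $Y$
supported in $|D|$, and we can blow up that subscheme. As $A^+$ is
local, such an ideal is generated by one member of any finite set of
generators.

Put $\mathfrak p=\bigcap_if^iA^+$. Applying the last remark to the
ideals $(a,f^i)$, we see that every $a\notin\mathfrak p$ divides a power
of $f$. So $\cO=A^+[1/f]$ is a local ring with maximal ideal
$\mathfrak p$. Applying it to $(a,b)$ with $a,b\notin\mathfrak p$, we
see that $V=A^+/\mathfrak p$ is a valuation ring of
$\kappa=\cO/\mathfrak p$. Thus
\begin{equation}\label{semival}
 A^+\text{ is the preimage of $V$ under }\cO\longrightarrow\kappa.
\end{equation}
The local ring $\cO$ is the union of the coordinate rings of the open
subsets $U_1^\circ\subset X^\circ$. Hence $\cO=\cO_{X^\circ,x}$ for a
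point $x$, and the $U_1^\circ$ form a basis of neighborhoods of $x$.

\medskip
\noindent\textit{Step 2: Alteration of the closure of $x$.}
Let $Z$ be the closure of $x$ in $U$. Apply Temkin's theorem to the
reduction of the base change of $Z$ to the perfect closure of $k$, and
descend the result to a finite subextension. We obtain a finite purely
inseparable extension $l/k$ and a projective alteration $Z'\to Z$ such
that $(Z',\dv f)$ is a strict normal crossings pair over $l$. Let $L$ be
the function field of $Z'$. Purely inseparable extensions do not affect
separable degrees, so $[L:\kappa]$ is a power of $p$.

The finitely many extensions of $V$ to $L$ have centers on $Z'$. Choose
an affine open subset $\Spec\overline B\subset Z'$ which contains these
centers and on which the components of $\dv f$ are principal. Then
$\overline B$ lies in the integral closure of $V$ in $L$. In
$\overline B$ we have
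\[
 f=\bar u\prod_j\bar s_j^{\,e_j},\qquad\bar u\in\overline B^\times.
\]
At each point of $\Spec\overline B$, those $\bar s_j$ which vanish there
have linearly independent differentials over $l$.

The ring $\cO\otimes_kl$ is local with residue field $l\kappa\subset L$.
It is regular because $X^\circ$ is smooth. Write $L/l\kappa$ as a tower
of simple extensions, and successively adjoin roots of monic lifts of
the minimal polynomials. This gives a regular local $l$-algebra
$(\cO',\mathfrak m')$ with residue field $L$. It is finite free over
$\cO$, and its rank $q$ is a power of $p$.

Let $P\subset\cO'$ be the preimage of $\overline B$. It contains $A$,
$l$ and $\mathfrak m'$. We claim that
\begin{equation}\label{Pintegral}
 \text{every element of $P$ is integral over $A^+$.}
\end{equation}
Indeed, modulo $\mathfrak p$, the characteristic polynomial of $b\in P$
over $\cO$ is a power of the characteristic polynomial of its residue
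$\bar b\in L$ over $\kappa$. The latter has coefficients in $V$. By
\eqref{semival}, the former has coefficients in $A^+$.

\medskip
\noindent\textit{Step 3: A dilatation.}
Lift the $\bar s_j$ to elements $s_j\in P$. These are units of $\cO'$.
The element $u=f/\prod_js_j^{e_j}$ lifts $\bar u$, so $u^{\pm1}\in P$.
Let $t_1,\dots,t_c$ be a regular system of parameters of $\cO'$.

The ring $\cO'$ is essentially of finite type over $l$. It is the
localization of $P$ at $\mathfrak m'$, since $L$ is the fraction field
of $\overline B$. We can therefore choose a finitely generated
$l$-subalgebra $B'\subset P$ with the following properties. It contains
$A$, the $s_j$, the $t_i$ and $u^{\pm1}$; it surjects onto
$\overline B$; and its localization at
$\mathfrak b'=B'\cap\mathfrak m'$ is $\cO'$. Choose
$g\in B'\setminus\mathfrak b'$ with
$g\mathfrak b'\subset(t_1,\dots,t_c)B'$, and put
\[
 B=B'[t_1/g,\dots,t_c/g]\subset P,\qquad
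 \mathfrak b=(t_1/g,\dots,t_c/g)B.
\]
Then $B=B'+\mathfrak b$ and
$\mathfrak b'\subset\mathfrak b\subset\mathfrak m'$. Hence
$B/\mathfrak b=\overline B$ and $B_{\mathfrak b}=\cO'$. In particular
the domain $B$ has dimension $\dim\overline B+c$.

The ideal $\mathfrak b$ has $c$ generators and $\overline B$ is smooth
over $l$. So at each point of $\Spec\overline B$ the module
$\Omega^1_{B/l}$ is generated by $\dim B$ elements, and $B$ is smooth
over $l$ there. The $s_j$ vanishing at such a point have independent
differentials, because their restrictions to $\Spec\overline B$ do.
Since $f=u\prod_js_j^{e_j}$, the pair $(\Spec B,\dv f)$ has charts over
$l$ near every point of $\Spec\overline B$.

Now invert a suitable element of $1+\mathfrak b$; its inverse lies in
$P$. We obtain a finitely generated $l$-algebra $B$, with
$A\subset B\subset P$, such that $(S,\dv f)$ is a strict normal
crossings pair over $l$, where $S=\Spec B$.

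\medskip
\noindent\textit{Step 4: A finite cover of a model.}
By \eqref{Pintegral}, there is a model $U_1$ such that the subring
$\cO(U_1)B\subset\cO'$ is finite over $\cO(U_1)$. Let $\Gamma$ be its
spectrum. The two composites $\Gamma\to U_1\to U$ and $\Gamma\to S\to U$
agree, as both come from the inclusion of $A$.

We have $\cO B=\cO'$. Indeed, $\cO'$ is integral over $\cO B$, so the
elements of $B\setminus\mathfrak b$ are already units of $\cO B$.
Therefore $\Gamma$ is flat of degree $q$ over a neighborhood of $x$ in
$U_1^\circ$. Passing to a finer model restricts $\Gamma|_{U_1^\circ}$ to
the interior of that model. So we may assume that $\Gamma$ is flat of
degree $q$ over $U_1^\circ$.

\medskip
\noindent\textit{Step 5: The transfer argument.}
A finite scheme over a henselian local scheme is a disjoint union of
local schemes. Hence the chosen point $y_Y$ of $U_1$ has a Nisnevich
neighborhood $U_2$ such that
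\[
 \Gamma\times_{U_1}U_2=\coprod_i\Gamma_i,
\]
where each $\Gamma_i$ maps into an affine open subset $S_i\subset S$
having a chart $S_i\to\Aff^r_l$. The morphism $\Aff^r_l\to\Aff^r_k$ is a
universal homeomorphism. By topological invariance of the \'etale site,
$S_i=S_i'\otimes_kl$ for a scheme $S_i'$ \'etale over $\Aff^r_k$. The
monomial of the chart defines a strict normal crossings pair
$(S_i',E_i)$ over $k$, and $E_i$ pulls back to $\dv f$ on $S_i$.

The spans $U_2\leftarrow\Gamma_i\to S_i'$ and $S_i'\leftarrow S_i\to U$
define morphisms
\[
 (U_2,D)\xrightarrow{\ \alpha_i\ }(S_i',E_i)
 \xrightarrow{\ \beta_i\ }(U,D).
\]
Their composite is given by $\Gamma_i\times_{S_i'}S_i$. Since
$S_i\to S_i'$ is radicial, the section
$\Gamma_i\to\Gamma_i\times_{S_i'}S_i$ is surjective. Thus
$\beta_i\alpha_i$ is supported on the graph of the structure morphism
$\pi\colon U_2\to U$. Counting degrees, we find
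\[
 \sum_i\beta_i\alpha_i=q\,[l:k]\,\pi.
\]
As $H(S_i',E_i)=0$ and $q[l:k]$ is a power of $p$, the section $s$
vanishes on $U_2$. This contradicts $y_Y\in\Sigma_Y$.
\end{proof}

\begin{corollary}\label{acyclic}
Let $G$ be a complex of presheaves on $\uMCor$ which satisfies
Mayer--Vietoris, and suppose that $p$ is invertible on its cohomology
presheaves. If $G(\cX)$ is acyclic for every strict normal crossings
pair $\cX$, then it is acyclic for every modulus pair.
\end{corollary}

\begin{proof}
Let $Y$ be a modification of $\cX=(X,D)$. The Mayer--Vietoris property
gives Nisnevich descent on $Y$; see \cite[Section~3.1]{MV99} and
\cite[Theorem~3.4]{CHSW08}. So there is a spectral sequence, natural
in $Y$,
\[
 E_2^{a,b}=H^a_\Nis\bigl(Y,(H^bG)_Y\bigr)
 \Longrightarrow H^{a+b}G(\cX).
\]
It is concentrated in the range $0\leq a\leq\dim X$. The presheaves
$H^bG$ are negligible by Proposition~\ref{uniformization}. By
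Lemma~\ref{limit}, the $E_2$-terms vanish in the colimit over $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generation}]
The motives in question are compact. By Corollary~\ref{acyclic}, a local
complex of $\Z[1/p]$-modules which is right orthogonal to all their
shifts is zero.
\end{proof}

\section{Removing the modulus}\label{multiplicity}

\subsection{Strict normal crossings pairs}

Fix $1\leq m\leq\infty$. Let $\mathcal I\subset\uMDM^\eff(k,\Z)$ consist
of the objects on which every integer invertible in $k$ acts invertibly.
If $p>1$ and $m<\infty$, require in addition that the object be killed
by a power of $p$. Then $\mathcal I$ is a thick tensor ideal. By
Propositions~\ref{divisible} and \ref{frobenius}, it contains $I_a$ for
every finite $a$. If $m=\infty$, it also contains $I_\infty$.

The next proof is the excision argument of \cite[Section~4]{M26}, which
rests on \cite[Lemma~8]{KS21}. We allow an infinite multiplicity.

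\begin{proposition}\label{snc}
If $\cX$ is a strict normal crossings pair, then $C_m(\cX)\in\mathcal I$.
\end{proposition}

\begin{proof}
A chart restricts to a chart on every open subset. By Mayer--Vietoris
and induction on the size of an open cover, we may therefore assume that
$\cX$ has a chart $X\to\Aff^r$. Multiply the coefficients of the
coordinate hyperplanes by $m$ one after another. Here the coefficient
$\infty$ means that the hyperplane is removed. It is then enough to
treat
\[
 C(X,E,Z)=\Cone\bigl(\uM(X,E+aZ)\longrightarrow\uM(X,E+bZ)\bigr),
\]
where $Z=\{x_r=0\}$, the divisor $E$ comes from $\Aff^{r-1}$,
$1\leq b<\infty$, and $a=mb$.

This cone is unchanged by pullback along an \'etale morphism which is an
isomorphism over $Z$. To see this, compare the Mayer--Vietoris complexes
for the two moduli, which agree away from $Z$. Let $X'$ be obtained from
$X\times_{\Aff^r}(Z\times\Aff^1)$ by removing the complement of the
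diagonal in $Z\times_{\Aff^{r-1}}Z$. The projections from $X'$ to $X$
and to $Z\times\Aff^1$ are \'etale. They are isomorphisms over $Z$ and
over $Z\times\{0\}$, respectively. The divisors $E$ and
$E|_Z\times\Aff^1$ have the same pullback to $X'$. Using also the
inclusion $Z\times\Aff^1\subset Z\times\PP^1$, we get
\[
 C(X,E,Z)\simeq C(Z\times\PP^1,E|_Z\times\PP^1,Z\times\{0\})
 \simeq\uM(Z,E|_Z)\otimes\Cone(I_a\to I_b).
\]
The last object belongs to $\mathcal I$.
\end{proof}

\subsection{Arbitrary pairs}

\begin{proof}[Proof of Theorem~\ref{integral}\textup{(1)} and \textup{(2)}]
The assignment $(X,D)\mapsto(X,mD)$ is an additive endofunctor of
$\uMCor$ which preserves elementary Nisnevich squares. So for a local
complex $F$, the formula
\[
 G(X,D)=\Cone\bigl(F(X,D)\longrightarrow F(X,mD)\bigr)[-1]
\]
defines a complex of presheaves satisfying Mayer--Vietoris. We have
$H^iG(\cX)=\Hom(C_m(\cX),F[i])$.

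Let $n$ be invertible in $k$. The cohomology of $\Cone(n\colon G\to G)$
is killed by $n^2$, so $p$ is invertible on it. It vanishes on strict
normal crossings pairs by Proposition~\ref{snc}, and hence on all pairs
by Corollary~\ref{acyclic}. Thus $n$ acts bijectively on
$\Hom(C_m(\cX),F)$ for every $\cX$.

If $p>1$ and $m<\infty$, the same two results apply to
$G\otimes\Z[1/p]$. They show that $\Hom(C_m(\cX),F)$ is a $p$-primary
torsion group. Both assertions follow on taking $F\simeq C_m(\cX)$.
\end{proof}

\section{The order of a thickened interval}\label{order}

Throughout this section $2\leq m<\infty$.

\subsection{Factorization on annuli}

Let $K$ be the completion of an algebraic closure of $k((\varpi))$, with
$|\varpi|=1/2$. The absolute value is trivial on $k$. All radii below
lie in $|K^\times|=2^\Q$. By a \emph{cell} we mean a finite product of
points, closed discs $\{|x|\leq t\}$ and closed annuli
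$\{t\leq|x|\leq t'\}$ over $K$, where $t=t'$ is allowed.

Let $\cO(r)$ be the sheaf on a cell whose sections over an affinoid open
subset are the functions of supremum norm less than $r$. Van der Put's
theorem \cite[Theorem~3.15]{vdP82}, recalled in the introduction of
\cite{J20}, states that in the analytic topology
\begin{equation}\label{vanderput}
 H^i(\sigma,\cO(r))=0
 \qquad\text{for every cell $\sigma$ and all $i>0$.}
\end{equation}
Define a sheaf of multiplicative groups
\[
 W(r)=\Bigl\{1+\sum_{j=1}^{m-1}a_jT^j\ :\ a_j\in\cO(r^j)\Bigr\}
 \subset\bigl(\cO[T]/(T^m)\bigr)^\times.
\]
It is an iterated extension of the sheaves $\cO(r^j)$, so it has no
higher cohomology on a cell either. We write $W(\sigma;r)$ for its group
of sections over $\sigma$.

Put $t_1=2$ and $t_{i+1}=t_i^{m/(m-1)}$, and fix $h\geq1$. Cover the
disc $\Delta=\{|x|\leq t_h\}$ by
\[
 \Delta_1=\{|x|\leq t_1\},\qquad
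 \Delta_i=\{t_{i-1}\leq|x|\leq t_i\}\quad(2\leq i\leq h).
\]
The overlaps are the circles $S_i=\{|x|=t_i\}$ for $1\leq i<h$. Give the
cells $\Delta_i$ degree $-1$. Give the cells $S_i$ and the two points
$0,1$ degree $0$. Define weights by
\[
 \rho(\Delta_i)=t_i^{1/m},\qquad
 \rho(S_i)=t_{i+1}^{1/m}=t_i^{1/(m-1)},\qquad
 \rho(0)=\rho(1)=t_1^{1/m}.
\]
For any cell $\sigma$ and radius $r$, we have a homomorphism
\begin{align*}
 \delta\colon\prod_{i=1}^hW\bigl(\sigma\times\Delta_i;r\rho(\Delta_i)\bigr)
 &\longrightarrow
 \prod_{\deg\gamma=0}W\bigl(\sigma\times\gamma;r\rho(\gamma)\bigr),\\
 (g_i)_i&\longmapsto
 \bigl(g_1(0),\ g_1(1),\ ((g_{i+1}/g_i)|_{S_i})_{i<h}\bigr).
\end{align*}

Now fix $d\geq1$, and let $\sigma=\sigma_1\times\dots\times\sigma_d$ run
over the products of the cells $\Delta_i$, $S_i$, $0$ and $1$. Put
$\rho(\sigma)=2\prod_a\rho(\sigma_a)$. The groups
$W(\sigma;\rho(\sigma))$, with the map $\delta$ in each variable, form a
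$d$-fold complex. Let $\mathcal A$ be its total complex, which lives in
degrees $-d,\dots,0$.

\begin{lemma}\label{analytic}
Let $b\in1+Tk[T]/(T^m)$. Regard $b$ as an element of $\mathcal A^0$
concentrated on the cell $(1,\dots,1)$. If $t_h\geq2^{dm(m-1)}$ and $b$
is a coboundary, then $b=1$.
\end{lemma}

\begin{proof}
We construct a residue map on $\mathcal A^0$. It is built from a form of
the Contou-Carr\`ere symbol with the function $(x-1)/x$.

Let $\gamma=\{t\leq|x|\leq t'\}$ with $t>1$, and let
$g\in W(\sigma\times\gamma;r)$. There is a unique factorization
$g=g_-g_+$ in this group with the following property. The coefficients
of $g_--1$ involve only negative powers of $x$, and those of $g_+$
involve only nonnegative powers. It is constructed by induction on the
power of $T$, using that both projections of a Laurent series are
norm-decreasing. The factor $g_+$ extends to the disc $|x|\leq t'$ with
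the same bounds. Put
\[
 \partial g=g_+(1)/g_+(0).
\]
By uniqueness, $\partial$ is a homomorphism. It is natural in $\sigma$,
and it is unchanged when $\gamma$ shrinks or $r$ increases. If $g$ comes
from the disc, then $\partial g=g(1)/g(0)$.

The coefficient of $T^j$ in $g_+(1)-g_+(0)$ has norm less than $r^j/t$.
The same then holds for $\partial g-1$. Since $j\leq m-1$, we obtain
\begin{equation}\label{gain}
 \partial g\in W\bigl(\sigma;rt^{-1/(m-1)}\bigr).
\end{equation}

On the target of $\delta$, define
\[
 \lambda\bigl(b_0,b_1,(c_i)_{i<h}\bigr)
 =b_1b_0^{-1}\prod_{i<h}\partial c_i.
\]
By \eqref{gain} and the choice of $\rho(S_i)$, the values of $\lambda$
lie in $W(\sigma;2r)$. The product defining $\lambda\delta$ telescopes,
and \eqref{gain} on the circle $|x|=t_h$ gives
\begin{equation}\label{telescope}
 \lambda\delta\bigl((g_i)_i\bigr)=\partial g_h
 \in W\bigl(\sigma;rt_h^{-1/(m(m-1))}\bigr).
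\end{equation}

Let $\Lambda$ be the homomorphism on $\mathcal A^0$ obtained by applying
$\lambda$ to the variables $x_1,\dots,x_d$ in turn. Then $\Lambda(b)=b$.
By naturality, the first $a-1$ applications of $\lambda$ commute with
the differential in the variable $x_a$. So \eqref{telescope} shows that
$\Lambda$ takes every coboundary into
\[
 W\bigl(\mathrm{pt};2^dt_h^{-1/(m(m-1))}\bigr)\subset W(\mathrm{pt};1).
\]
Nonzero elements of $k$ have absolute value $1$, so $b=1$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{lower}
If $Nu_m=0$ in $\uMDM^\eff(k,\Z)$, then $(1-T)^N=1$ in $k[T]/(T^m)$.
\end{proposition}

\begin{proof}
Put $z=Nu_m\colon\one\to\Ztr(B_m)$ and $b=(1-T)^N$.

\medskip
\noindent\textit{Step 1: Reduction to a cube.}
Let $\mathcal T$ be the homotopy category of bounded complexes of direct
summands of representables on $\uMCor$. Let
$\mathcal N\subset\mathcal T$ be the thick subcategory generated by the
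Mayer--Vietoris complexes. It is a tensor ideal. By Neeman's
localization theorem \cite[Theorem~2.1]{N92}, the morphism $z$ factors
in $\mathcal T/\mathcal N$ through an object $P_0$ of the thick
subcategory generated by the objects $\Ztr(\cX)\otimes I_1$.

Consider the complex
\[
 J=\bigl[\one\oplus\one\xrightarrow{(i_0,i_1)}\Ztr(\cbar)\bigr]
\]
in degrees $0$ and $1$. Let $\varepsilon\colon J\to\one$ be the
projection to the second summand. The composite $u_1\varepsilon$ is
null-homotopic, by the homotopy $\id-e$. By Lemma~\ref{unit}, it follows
that $I_1\otimes\varepsilon=0$.

We now use a standard tensor nilpotence argument. Let $P'\to P\to P''$
be a distinguished triangle with $P'\otimes\varepsilon^{\otimes a}=0$
and $P''\otimes\varepsilon^{\otimes c}=0$. Then
$P\otimes\varepsilon^{\otimes c}$ factors through $P'$, and so
$P\otimes\varepsilon^{\otimes(a+c)}=0$. Hence
$P_0\otimes\varepsilon^{\otimes d}=0$ in $\mathcal T/\mathcal N$ for
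some $d\geq1$, and therefore $z\varepsilon^{\otimes d}=0$ there. In
other words,
\begin{equation}\label{factor}
 z\varepsilon^{\otimes d}\colon J^{\otimes d}\to\Ztr(B_m)
 \text{ factors in $\mathcal T$ through an object of $\mathcal N$.}
\end{equation}

\medskip
\noindent\textit{Step 2: Cohomology relative to the faces.}
Let $(Y,E)$ be a modification of $\cbar^{\otimes d}$. A face $\tau$ of
$\Aff^d$ is obtained by setting some coordinates equal to $0$ or $1$.
Let $Y_\tau$ be its closure in $Y$. As $Y$ varies, the $Y_\tau$ are
cofinal among the modifications of the corresponding face of
$\cbar^{\otimes d}$. Indeed, a blow-up of the face is its strict
transform under the blow-up of $(\PP^1)^d$ in the same center.

For a bounded complex of presheaves $P$, let $\mathcal R_Y(P)$ be the
total complex of sheaves on $Y$
\[
 P_Y\longrightarrow\bigoplus_{\dim\tau=d-1}P_{Y_\tau}
 \longrightarrow\cdots\longrightarrow\bigoplus_{\dim\tau=0}P_{Y_\tau},
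\]
with the vertices placed in degree $0$. The complex
$\Hom^\bullet(J^{\otimes d},P)$ is formed in the same way from the
sections $P(Y_\tau,E)$. So for $P\in\mathcal T$ there is a natural map
\[
 \Hom_{\mathcal T}(J^{\otimes d},P)\longrightarrow
 \varinjlim_Y\mathbb H^0_\Nis\bigl(Y,\mathcal R_Y(P)\bigr).
\]
If $P\in\mathcal N$, its cohomology presheaves are negligible by
\ref{Fsheaf}, and the target vanishes by Lemma~\ref{limit}. By
\eqref{factor}, there is therefore a modification $Y$ such that $z$,
placed at the vertex $(1,\dots,1)$, has trivial class in
$\mathbb H^0_\Nis(Y,\mathcal R_Y(\Ztr(B_m)))$. We fix this $Y$.

\medskip
\noindent\textit{Step 3: Characteristic polynomials.}
For a pair $(U,E)$, let $\mathcal L_j(U,E)$ be the group of functions
$a\in\cO(U^\circ)$ such that $a^mf^j$ is integral over $\cO_U$ for every
local equation $f$ of $E$. Equivalently, $m\dv(a)+jE\geq0$ on the
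normalization of $U$. These groups form a coherent sheaf on $U$ whose
formation commutes with \'etale base change. Put
\[
 \cW(U,E)=\Bigl\{1+\sum_{j=1}^{m-1}a_jT^j\ :\
 a_j\in\mathcal L_j(U,E)\Bigr\}
 \subset\bigl(\cO(U^\circ)[T]/(T^m)\bigr)^\times.
\]
This group is contravariant for morphisms of schemes under which the
modulus is pulled back. So the complex $\mathcal R_Y(\cW)$ is defined.
Its terms are iterated extensions of coherent sheaves, and hence its
Nisnevich and Zariski hypercohomology agree.

An effective finite correspondence from $U^\circ$ to $\Aff^1$ is the
divisor of a monic polynomial $y^n+a_1y^{n-1}+\dots+a_n$. Suppose that
it is a morphism $(U,E)\to B_m$. Let $v$ be the valuation of a prime
divisor on the normalization of $U$. Every root $y$ of the polynomial
satisfies $mv(y)\geq-v(f)$ for every extension of $v$. Hence
$a_j\in\mathcal L_j(U,E)$. Sending the correspondence to
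$1+\sum_ja_jT^j$ therefore defines a homomorphism $\Ztr(B_m)\to\cW$
compatible with pullback. It takes $z$ to $b$. We conclude that $b$,
placed at the vertex $(1,\dots,1)$, has trivial class in
$\mathbb H^0_{\mathrm{Zar}}(Y,\mathcal R_Y(\cW))$.

\medskip
\noindent\textit{Step 4: Restriction to a polydisc.}
Choose $h$ with $t_h\geq2^{dm(m-1)}$. Regard cells as adic spaces; this
does not change their categories of sheaves. A point $\xi$ of $\Delta^d$
gives a valuation, trivial on $k$, on the residue field of a point of
$\Aff^d_k$. Let $\mathrm{sp}(\xi)$ be its center on the proper scheme
$Y$. The map $\mathrm{sp}\colon\Delta^d\to Y$ is continuous. It sends
the points lying on a face $\tau$ into $Y_\tau$.

For a $K$-point $\xi$, a local equation $f$ of $E$ at
$\mathrm{sp}(\xi)$ satisfies
\[
 |f(\xi)|^{-1}=\prod_{a=1}^d\max\{1,|x_a(\xi)|\}.
\]
Thus a section of $\mathcal L_j$ near $\mathrm{sp}(\xi)$ has absolute
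value at most $\prod_a\max\{1,|x_a(\xi)|\}^{j/m}$ at $\xi$. If $\xi$
lies in a cell $\sigma$ occurring in $\mathcal A$, this bound is at most
$(\rho(\sigma)/2)^j$. So whenever $\sigma$ lies on $\tau$, pullback of
functions gives a morphism of sheaves on $\sigma$,
\begin{equation}\label{specialization}
 \mathrm{sp}^{-1}\cW_{Y_\tau}\longrightarrow W(\rho(\sigma)).
\end{equation}

Take the global sections of the Godement resolutions of the sheaves
$\cW_{Y_\tau}$ on the $Y_\tau$, and of the sheaves $W(\rho(\sigma))$ on
the cells $\sigma$. The first total complex computes
$\mathbb H^*_{\mathrm{Zar}}(Y,\mathcal R_Y(\cW))$. The second is
quasi-isomorphic to $\mathcal A$ by \eqref{vanderput}.

We map the first to the second as follows. If $\sigma$ has no factor
$S_i$, use \eqref{specialization} for the smallest face containing
$\sigma$. If $\sigma$ has such a factor, use the trivial map. This is a
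morphism of complexes, because the pullbacks to $\Delta_i$ and to
$\Delta_{i+1}$ agree on $S_i$. It takes $b$ at the vertex $(1,\dots,1)$
to $b$ on the cell $(1,\dots,1)$. By Step~3, $b$ is a coboundary in
$\mathcal A$, and Lemma~\ref{analytic} gives $b=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{integral}\textup{(3)}]
By Lemma~\ref{unit}, the additive order in question is that of $u_m$.
For $m=1$ both orders are $1$. Let $2\leq m<\infty$. The order of $1-T$
modulo $T^m$ is infinite if $p=1$. If $p>1$, it is the least power $q$
of $p$ with $q\geq m$. Propositions~\ref{lower} and \ref{frobenius} show
that $u_m$ has the same order. Finally, $u_\infty$ maps to every $u_m$.
So it has infinite order, as does $1-T$ in $k[[T]]$.
\end{proof}

\section{Comparison with Voevodsky motives}\label{comparison}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k_0$ be the prime field of $k$. Then $k\otimes R=0$ if and only if
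$k_0\otimes R=0$. We apply Proposition~\ref{criterion}.

\medskip
\noindent\textit{Proper pairs.}
Suppose that $k_0\otimes R=0$, and let $m<\infty$. By
Theorem~\ref{integral}, the ring $\End C_m(\cX)$ is a $\Q$-algebra if
$p=1$, and $p$ is nilpotent in it if $p>1$. In the first case $R$ is
killed by a nonzero integer, and in the second $p$ is invertible in $R$.
In both cases $\End C_m(\cX)\otimes R=0$, so $\omega_\eff$ is an
equivalence.

Conversely, Theorem~\ref{integral}(1) and (3) show that
$\End C_2(\cbar)$ is a nonzero $k_0$-algebra. If $\omega_\eff$ is an
equivalence, its tensor product with $R$ vanishes. Hence
$k_0\otimes R=0$.

\medskip
\noindent\textit{Arbitrary pairs.}
Suppose that $nR=0$ with $n$ invertible in $k$. By
Theorem~\ref{integral}(1), we have $\End C_m(\cX)\otimes R=0$ for all
$\cX$ and all $m\leq\infty$. So $\uomega_\eff$ is an equivalence.

Conversely, let $\uomega_\eff$ be an equivalence. The object
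$C_2(\cbar)$ gives $k_0\otimes R=0$ as before, so $p$ is invertible in
$R$. By Theorem~\ref{integral}(3), the $\Q$-algebra
$\Q\otimes\End C_\infty(\cbar)$ is nonzero. Its tensor product with $R$
vanishes, so $\Q\otimes R=0$. Thus $R$ is killed by a positive integer.
As $p$ is invertible in $R$, it is killed by the prime-to-$p$ part of
that integer.
\end{proof}

The equivalences are symmetric monoidal, and they restrict to
equivalences between the subcategories of compact objects. When $p>1$,
the functor $\uomega_\eff$ is not an equivalence with coefficients in
$\Z[1/p]$ or $\Q$. Even for these rings, however, the multiplicities of
a non-proper pair do not affect its motive.

\begin{corollary}\label{arbitrarymodulus}
Suppose that $k\otimes_\Z R=0$. Let $(X,D)$ be any modulus pair, and let
$D'\leq D$ be an effective Cartier divisor with $|D'|=|D|$. Then
$\uM(X,D)_R\to\uM(X,D')_R$ is an isomorphism.
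\end{corollary}

\begin{proof}
Choose a finite $m$ with $mD'\geq D$, and consider
\[
 \uM(X,mD)_R\longrightarrow\uM(X,mD')_R\longrightarrow
 \uM(X,D)_R\longrightarrow\uM(X,D')_R.
\]
We saw above that $\End C_m(\cX)\otimes R=0$, and the argument did not
use properness. By the claim in the proof of
Proposition~\ref{criterion}, both composites of two consecutive arrows
are isomorphisms. Hence so is each arrow.
\end{proof}

\begin{thebibliography}{KMSY21b}

\bibitem[BCKS17]{BCKS17}
F.~Binda, J.~Cao, W.~Kai, and R.~Sugiyama,
\emph{Torsion and divisibility for reciprocity sheaves and $0$-cycles
with modulus}, J. Algebra \textbf{469} (2017), 437--463.

\bibitem[B26]{B26}
V.~Burghardt, \emph{Loyalty of the affine line in motivic homotopy
theory}, arXiv:2610.11802.

\bibitem[C26]{C26}
X.~Chen, \emph{Logarithmic Suslin rigidity and comparisons of
logarithmic motives}, arXiv:2611.39983.

\bibitem[CHSW08]{CHSW08}
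G.~Corti\~nas, C.~Haesemeyer, M.~Schlichting, and C.~Weibel,
\emph{Cyclic homology, cdh-cohomology and negative $K$-theory},
Ann. of Math. (2) \textbf{167} (2008), 549--573.

\bibitem[J20]{J20}
D.~Junger, \emph{Cohomologie analytique des arrangements d'hyperplans},
arXiv:2012.12729.

\bibitem[KaM21]{KaM21}
B.~Kahn and H.~Miyazaki, \emph{Topologies on schemes and modulus pairs},
Nagoya Math. J. \textbf{244} (2021), 283--313.

\bibitem[KMSY21a]{KMSY21a}
B.~Kahn, H.~Miyazaki, S.~Saito, and T.~Yamazaki,
\emph{Motives with modulus, I: Modulus sheaves with transfers for
non-proper modulus pairs}, \'Epijournal G\'eom. Alg\'ebrique \textbf{5}
(2021), Paper No.~1.

\bibitem[KMSY21b]{KMSY21b}
B.~Kahn, H.~Miyazaki, S.~Saito, and T.~Yamazaki,
\emph{Motives with modulus, II: Modulus sheaves with transfers for
proper modulus pairs}, \'Epijournal G\'eom. Alg\'ebrique \textbf{5}
(2021), Paper No.~2.

\bibitem[KMSY22]{KMSY22}
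B.~Kahn, H.~Miyazaki, S.~Saito, and T.~Yamazaki,
\emph{Motives with modulus, III: The categories of motives},
Ann. K-Theory \textbf{7} (2022), 119--178.

\bibitem[Ke17]{Ke17}
S.~Kelly, \emph{Voevodsky motives and $l$dh-descent},
Ast\'erisque \textbf{391} (2017).

\bibitem[KeM21]{KeM21}
S.~Kelly and H.~Miyazaki, \emph{Modulus sheaves with transfers},
arXiv:2106.12837.

\bibitem[KeM23]{KeM23}
S.~Kelly and H.~Miyazaki, \emph{Hodge cohomology with a ramification
filtration, I}, arXiv:2306.06838.

\bibitem[KS21]{KS21}
S.~Kelly and S.~Saito, \emph{Smooth blowup square for motives with
modulus}, Bull. Polish Acad. Sci. Math. \textbf{69} (2021), 97--106.

\bibitem[Ko23]{Ko23}
J.~Koizumi, \emph{Blow-up invariance of cohomology theories with
modulus}, arXiv:2306.14803.

\bibitem[M23]{M23}
K.~Matsumoto, \emph{Gysin triangles in the category of motifs with
modulus}, J. Inst. Math. Jussieu \textbf{22} (2023), 2131--2154.

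\bibitem[M26]{M26}
K.~Matsumoto, \emph{Voevodsky motives and motives with modulus with
finite coefficients in characteristic zero}, arXiv:2609.36714.

\bibitem[Mi19]{Mi19}
H.~Miyazaki, \emph{Cube invariance of higher Chow groups with modulus},
J. Algebraic Geom. \textbf{28} (2019), 339--390.

\bibitem[MV99]{MV99}
F.~Morel and V.~Voevodsky, \emph{$\Aff^1$-homotopy theory of schemes},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{90} (1999), 45--143.

\bibitem[N92]{N92}
A.~Neeman, \emph{The connection between the $K$-theory localization
theorem of Thomason, Trobaugh and Yao and the smashing subcategories of
Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25}
(1992), 547--566.

\bibitem[NS14]{NS14}
J.~Novacoski and M.~Spivakovsky, \emph{Reduction of local uniformization
to the rank one case}, Valuation theory in interaction, Eur. Math. Soc.,
Z\"urich, 2014, pp.~404--431.

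\bibitem[RG71]{RG71}
M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de
projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[S24]{S24}
A.~Shiho, \emph{Blow-up invariance for Hodge--Witt sheaves with
modulus}, arXiv:2405.07849.

\bibitem[T11]{T11}
M.~Temkin, \emph{Relative Riemann--Zariski spaces},
Israel J. Math. \textbf{185} (2011), 1--42.

\bibitem[T17]{T17}
M.~Temkin, \emph{Tame distillation and desingularization by
$p$-alterations}, Ann. of Math. (2) \textbf{186} (2017), 97--126.

\bibitem[vdP82]{vdP82}
M.~van der Put, \emph{Cohomology on affinoid spaces},
Compositio Math. \textbf{45} (1982), 165--198.

\bibitem[V00]{V00}
V.~Voevodsky, \emph{Triangulated categories of motives over a field},
Cycles, transfers, and motivic homology theories, Ann. of Math. Stud.,
vol.~143, Princeton University Press, 2000, pp.~188--238.

\end{thebibliography}

\end{document}
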